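\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tg}{\widetilde{\gamma}}

\numberwithin{equation}{section}

\title[Rates of convergence via reflection]{Rates of convergence of backward orbits in semigroups of holomorphic functions via reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\phi_t)$ be a non-elliptic semigroup of holomorphic self-maps of the unit disk. Betsakos, Cruz-Zamorano and Zarvalis found explicit two-sided bounds for the distance from a backward orbit in a petal to its landing point. We give a short proof of their theorem, based on the minimum principle, Harnack's inequality, and the lemmas of Schwarz--Pick and Julia. The upper bounds keep their constants and the lower bounds improve. The same proof gives the upper bounds for non-regular backward orbits and for forward orbits.
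\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textit{semigroup in} the unit disk $\D$ is a family $(\phi_t)_{t\ge0}$ of holomorphic self-maps of $\D$ with $\phi_0=\textup{id}_\D$, $\phi_{t+s}=\phi_t\circ\phi_s$, and $\phi_t(z)\to z$ as $t\to0^+$. Our general reference is \cite{BCDM}. We consider only \textit{non-elliptic} semigroups, that is, those without a fixed point in $\D$. All their \textit{forward orbits} $\gamma_z(t)=\phi_t(z)$ tend to a single point $\tau\in\partial\D$, the \textit{Denjoy--Wolff point}.

Each $\phi_t$ is univalent, so a point $z$ of the set $W=\bigcap_{t\ge0}\phi_t(\D)$ also has a \textit{backward orbit} $\tg_z(t)=\phi_t^{-1}(z)$, $t\ge0$. This curve lands at a point $\sigma\in\partial\D$ that depends on $z$; see \cite[Lemma 13.1.5]{BCDM}. We are concerned with the size of $|\tg_z(t)-\sigma|$.

For forward orbits the corresponding problem was treated in \cite{BetH,BetP,BetCDM}, among other works. The first results on backward orbits, in \cite[Proposition 4.20]{BCDMG} and \cite[Subsection 6.1]{GKR}, concern hyperbolic petals. Betsakos, Cruz-Zamorano and Zarvalis \cite[Theorem 2.1]{BCZ} then obtained upper and lower bounds, with explicit constants, in petals of every type. The growth of hyperbolic length and of extremal distance along backward orbits has since been studied in \cite{KZ}.

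The upper bounds in \cite{BCZ} begin with the sharp inequality between the diameter of a continuum and its harmonic measure; see \cite{FRW}, and \cite{Jenkins} for a proof by extremal length. The harmonic measure of the tail of the orbit is then estimated by a separate method in each of three cases: the Beurling--Nevanlinna projection theorem together with hyperbolic distance estimates, the strong Markov property, and Beurling's extremal length estimate.

Our purpose is to remove all of these tools. Four reflections show that a non-negative harmonic function cannot be large on a long curve and small at the origin. Each upper bound follows by applying this to one explicit function. All the lower bounds follow from a single consequence of Julia's Lemma.

The reflection device is taken from a classical proof of Lindel\"of's theorem on asymptotic values \cite[Theorem 12.10]{Rudin}. From \cite{BCZ}, which builds on \cite{BetH,BetP}, we keep the idea of estimating the whole tail of the orbit, as well as the three comparison domains. Julia's Lemma and the hyperbolic metric of the petal are also used in \cite{BCZ}, the former only for parabolic petals. None of the results proved in \cite{BCZ} is used here.

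\section{Statement of Main Results}

Let $h$ be the \textit{Koenigs function} of $(\phi_t)$. It is univalent in $\D$ and satisfies $h\circ\phi_t=h+t$. Hence $\Omega=h(\D)$ satisfies $\Omega+t\subseteq\Omega$ for $t\ge0$, and $h(\tg_z(t))=h(z)-t$. We write $\H$ for the upper half-plane and $\C_0$ for the right half-plane. There are three types of semigroups \cite[Theorem 9.3.5]{BCDM}, and we normalize $h$ as in \cite{BCZ}:
\begin{enumerate}[(i)]
\item \textit{hyperbolic}, with spectral value $\lambda>0$: the smallest horizontal strip containing $\Omega$ is $\{0<\Im\zeta<\pi/\lambda\}$, and $\Re h(0)=0$;
\item \textit{parabolic of positive hyperbolic step}: $\Omega$ lies in no horizontal strip, the smallest horizontal half-plane containing it is $\H$ or $-\H$, and $\Re h(0)=0$;
\item \textit{parabolic of zero hyperbolic step}: $\Omega$ lies in no horizontal half-plane, and $h(0)=0$.
\end{enumerate}

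A \textit{petal} $\Delta$ is a component of the interior of $W$. Its backward orbits have a common landing point $\sigma$. The petal is \textit{parabolic} if $\sigma=\tau$, and then $h(\Delta)$ is a half-plane bounded by a line $\{\Im\zeta=\alpha\}$. Otherwise it is \textit{hyperbolic}, and $h(\Delta)=\{\alpha<\Im\zeta<\alpha-\pi/\nu\}$, where $\nu<0$ is the repelling spectral value at $\sigma$ (see Subsection \ref{sub:petals}).

For $z\in W$ and $T\ge0$, let $V_T$ be the largest open vertical interval in $\Omega$ through $h(z)-T$, and let $\ell_T\in(0,+\infty]$ be its length. Given $\mu>0$, we call $T>0$ \textit{$\mu$-admissible} for $z$ if
\begin{equation}\label{eq:admissible}
T\ge\Re(h(z)-h(0))\qquad\text{and}\qquad \ell_T\le\pi/\mu .
\end{equation}

\begin{theorem}[\textbf{Regular backward orbits}]\label{thm:backward}
Let $\Delta$ be a petal of a non-elliptic semigroup $(\phi_t)$, with $\sigma$, $\alpha$, $\nu$ as above. Let $z\in\Delta$ and put $y=|\Im h(z)-\alpha|$. The following hold for all $t>0$.
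\begin{enumerate}[\normalfont(a)]
\item If $\Delta$ is parabolic and $(\phi_t)$ is of zero hyperbolic step, then
$$|z-\tau|\frac{y}{y+t}\le|\tg_z(t)-\tau|\le4\sqrt2\pi\left(|h'(0)|^{1/2}+|h(z)|^{1/2}\right)\frac1{\sqrt t}.$$
\item If $\Delta$ is parabolic and $(\phi_t)$ is of positive hyperbolic step, then
$$|z-\tau|\frac{y}{y+t}\le|\tg_z(t)-\tau|\le8\max\{|h(0)|,|h(z)|\}\frac1t.$$
\item If $\Delta$ is hyperbolic and $\epsilon\in(0,-\nu)$, then all large $T$ are $|\nu+\epsilon|$-admissible for $z$, and for every such admissible $T$,
$$|z-\sigma|\,|\sin(\nu y)|\,e^{\nu t}\le|\tg_z(t)-\sigma|\le16e^{-(\nu+\epsilon)T}e^{(\nu+\epsilon)t}.$$
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.1]{BCZ}. The upper bounds are the same, and the number $T$ chosen in the proof given there satisfies \eqref{eq:admissible}. The lower bounds stated there, for $t>1$, follow from
$$\frac{y}{y+t}\ge\frac{\min\{1,y\}}{2(1+|z|)}\frac1t,\qquad |z-\sigma|\,|\sin(\nu y)|\ge\frac{1-|z|}{1+|z|}\sin^2(\nu y).$$

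A backward orbit is \textit{regular} if the hyperbolic distance $d_\D(\tg_z(t),\tg_z(t+1))$ stays bounded, as it does inside a petal. Our upper estimates make no use of regularity, and so we also recover \cite[Theorem 2.2]{BCZ}.

\begin{theorem}[\textbf{Non-regular backward orbits}]\label{thm:non-regular}
Let $\tg_z$ be a non-regular backward orbit of a non-elliptic semigroup, landing at $\sigma$.
\begin{enumerate}[\normalfont(a)]
\item If $\tg_z$ lies on the boundary of a petal, then the upper bound of Theorem \ref{thm:backward} for that petal holds for $z$.
\item Otherwise, for every $\mu>0$, all large $T$ are $\mu$-admissible for $z$, and for every admissible $T$ we have $|\tg_z(t)-\sigma|\le16e^{\mu T}e^{-\mu t}$, $t>0$.
\end{enumerate}
\end{theorem}

Changing the direction of time gives \cite[Theorem 2.3]{BCZ}.

\begin{theorem}[\textbf{Forward orbits, upper bounds}]\label{thm:forward}
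Let $z\in\D$ and $t>0$. If $(\phi_t)$ is parabolic, then $|\gamma_z(t)-\tau|$ satisfies the upper bound in Theorem \ref{thm:backward}\textup{(a)} or \textup{(b)}, according to the hyperbolic step. If $(\phi_t)$ is hyperbolic, then $|\gamma_z(t)-\tau|\le16e^{-\lambda\Re h(z)}e^{-\lambda t}$.
\end{theorem}

We do not revisit the results of \cite{BCZ} on forward lower bounds or on elliptic semigroups. Section 3 recalls the shape of petals and proves the lemmas we need. Theorems \ref{thm:backward} and \ref{thm:non-regular} are proved in Section 4, and Theorem \ref{thm:forward} in Section 5.

\section{Auxiliary Information}

\subsection{Petals}\label{sub:petals}
We use the following standard facts from \cite[Chapter 13]{BCDM}, where $\phi_t'(\sigma)$ denotes the angular derivative. The landing point $\sigma$ of a petal $\Delta$ is a boundary fixed point of every $\phi_t$. If $\Delta$ is parabolic, then $(\phi_t)$ is parabolic, $\phi_t'(\tau)=1$, and $h(\Delta)$ is a maximal horizontal half-plane in $\Omega$. If $\Delta$ is hyperbolic, then $\phi_t'(\sigma)=e^{-\nu t}$ for some $\nu<0$, and $h(\Delta)$ is a maximal horizontal strip in $\Omega$, of width $-\pi/\nu$. For Theorem \ref{thm:non-regular} we also use that a backward orbit on $\partial\Delta$ lands at the same point $\sigma$.

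\subsection{Reflection}
In this subsection $\Gamma$ is a curve in $\D$ that starts at a point $w$ and tends to a point $\sigma\in\partial\D$.

\begin{lemma}\label{lem:reflection}
If $u\ge0$ is harmonic in $\D$ and $u\ge1$ on $\Gamma$, then $|w-\sigma|\le8u(0)$.
\end{lemma}

\begin{proof}
After a rotation, $\sigma=1$. We first show that $u(0)\ge1/4$ if $\Gamma$ meets the imaginary axis. We may assume that it starts there. The harmonic function
$$v(\zeta)=u(\zeta)+u(\bar\zeta)+u(-\zeta)+u(-\bar\zeta)\ge0$$
is symmetric in both axes. So $v\ge1$ on the folded curve $|\Re\Gamma|+i|\Im\Gamma|$ and on its three mirror images. Together with $\pm1$, these form a closed curve $J\subset\D\cup\{\pm1\}$ that runs through the four closed quadrants in turn. If $0\in J$, then $v(0)\ge1$. If not, $J$ winds once around $0$, so the component of $\C\setminus J$ containing $0$ lies in $\D$. Apply the minimum principle in this component to $v(\zeta)+\eta\log(2/|1-\zeta^2|)$, which tends to $+\infty$ at $\pm1$, and let $\eta\to0^+$. In both cases $4u(0)=v(0)\ge1$.

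In general, put $R=|1-w|/2<1$ and define an automorphism $\psi$ of $\D$ by
$$\frac{1-\psi(\zeta)}{1+\psi(\zeta)}=R\,\frac{1-\zeta}{1+\zeta}.$$
The curve $\psi^{-1}(\Gamma)$ tends to $1$. Its initial point $\zeta$ satisfies $|1-\zeta|/|1+\zeta|=2/|1+w|>1$, that is, $\Re\zeta<0$. The first step, applied to $u\circ\psi$, gives $u(r)\ge1/4$, where $r=\psi(0)=(1-R)/(1+R)$. By Harnack's inequality,
\[
u(0)\ge\frac{1-r}{1+r}\,u(r)\ge\frac R4=\frac{|1-w|}{8}.\qedhere
\]
\end{proof}

The sharp diameter estimate would replace $8$ by $2\pi$. We will see that $8$ is enough for the constants of \cite{BCZ}.

\begin{corollary}\label{cor:halfplane}
If $f\colon\D\to\C_0$ is holomorphic and $|f|\le m$ on $\Gamma$, then
$$|w-\sigma|\le\frac{32}{\pi}\,\frac{m}{|f(0)|}.$$
\end{corollary}

\begin{proof}
We may assume that $x=m/|f(0)|<1$. The function $\theta=\arg(f+im)-\arg(f-im)$ is harmonic, takes values in $(0,\pi)$, and satisfies $\cot\theta=(|f|^2-m^2)/(2m\Re f)$. Hence $\theta\ge\pi/2$ on $\Gamma$. Also $\cot\theta(0)\ge(1-x^2)/(2x)$, so $\theta(0)\le2\arctan x\le2x$. Apply Lemma \ref{lem:reflection} to $u=2\theta/\pi$.
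\end{proof}

\subsection{The Plane with Two Slits}
Let $D=\C\setminus\{x\pm i\pi/2:x\le0\}$. The map in the next proof is the one classically used for the field at the edge of a plate capacitor.

\begin{lemma}\label{lem:slits}
There is a holomorphic map $k\colon D\to\C_0$ such that $|k(\zeta)|>1/2$ if $\Re\zeta\ge0$, and $|k(\zeta)|\le e^{\Re\zeta-3/8}$ in the half-strip $S=\{\Re\zeta<-1,\ |\Im\zeta|<\pi/2\}$.
\end{lemma}

\begin{proof}
Let $K(v)=\log v+(1+v^2)/2$ for $v\in\C_0$. Since $K'(v)=v+1/v$ has positive real part, $K$ is univalent. It tends to $\infty$ at $0$ and at $\infty$, and its boundary values $\log s+(1-s^2)/2\pm i\pi/2$ at the points $\pm is$, $s>0$, lie on the slits. So the connected set $D$ misses $\partial K(\C_0)$. As it contains $K(1)$, it lies in $K(\C_0)$. Let $k=K^{-1}|_D$.

For $|v|\le1/2$ we have
\begin{equation}\label{eq:K}
\log|v|+\tfrac38\le\Re K(v)\le\log|v|+\tfrac58<0,
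\end{equation}
which gives the first assertion. Since $\frac38-\log2>-1$, \eqref{eq:K} also shows that $|k|\ne1/2$ on $S$. But $S$ is connected and contains $K(v)$ for small $v>0$. Thus $|k|<1/2$ on $S$, and \eqref{eq:K} gives the second assertion.
\end{proof}

\subsection{Hyperbolic Geometry}
We normalize the hyperbolic distance so that
\begin{equation}\label{eq:sinh}
\sinh d_\D(z,w)=\frac{|z-w|}{\sqrt{(1-|z|^2)(1-|w|^2)}},\qquad
\sinh d_\H(a,b)=\frac{|a-b|}{2\sqrt{\Im a\,\Im b}}.
\end{equation}

\begin{lemma}\label{lem:julia}
Let $\phi\colon\D\to\D$ be holomorphic, with a boundary fixed point $\sigma$ and finite angular derivative $\kappa=\phi'(\sigma)$. If $z=\phi(w)$, then
$$|z-\sigma|\le\left(1+2\sqrt\kappa\,\sinh d_\D(z,w)\right)|w-\sigma|.$$
\end{lemma}

\begin{proof}
Julia's Lemma states that $|z-\sigma|^2/(1-|z|^2)\le\kappa|w-\sigma|^2/(1-|w|^2)$. Therefore
$$\sqrt{(1-|z|^2)(1-|w|^2)}\le\sqrt\kappa\,\frac{1-|z|^2}{|z-\sigma|}\,|w-\sigma|\le2\sqrt\kappa\,|w-\sigma|.$$
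Use \eqref{eq:sinh} to bound $|z-w|$, and then the triangle inequality.
\end{proof}

\section{Backward Orbits in Non-elliptic Semigroups}

Throughout this section $w=\tg_z(t)$ and $\Gamma$ is the tail $\{\tg_z(s):s\ge t\}$, so that $h(\Gamma)=\{h(z)-s:s\ge t\}$. Note that if $\Omega$ omits a point, then it omits the horizontal half-line to the left of that point. Note also that always $|w-\sigma|\le2$.

\subsection{Regular Backward Orbits}

\begin{proof}[Proof of Theorem \ref{thm:backward}]
We begin with the upper bounds.

(a) We may assume that $t\ge2(|h'(0)|+|h(z)|)$, since otherwise the bound exceeds $2$. Let $q$ be a point of $\partial\Omega$ nearest to $h(0)=0$. The Schwarz Lemma for $h^{-1}$ gives $|q|\le|h'(0)|$. As $h-q$ omits $(-\infty,0]$, the function $f=(h-q)^{-1/2}$ maps $\D$ into $\C_0$. On $\Gamma$ we have $|h-q|\ge t-|h(z)|-|q|\ge t/2$. By Corollary \ref{cor:halfplane},
$$|w-\tau|\le\frac{32}{\pi}\sqrt{\frac{2|q|}{t}}\le4\sqrt2\pi\,\frac{|h'(0)|^{1/2}}{\sqrt t}.$$

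(b) We may assume that $t\ge4|h(z)|$, so that $x=t-\Re h(z)\ge3t/4$. Since $\Omega$ lies in $\H$ or in $-\H$, the function $u=\frac2\pi|\arg(h+x)|$, with the principal argument, is harmonic. On $\Gamma$ we have $\Re(h+x)\le0$, that is, $u\ge1$. As $\Re h(0)=0$, Lemma \ref{lem:reflection} gives
$$|w-\tau|\le\frac{16}{\pi}\arctan\frac{|h(0)|}{x}\le\frac{64}{3\pi}\,\frac{|h(0)|}{t}\le\frac{8|h(0)|}{t}.$$

(c) The intervals $\Im V_T$ decrease as $T$ increases. Their intersection $I$ is the largest interval containing $\Im h(z)$ for which $\R+iI\subseteq\Omega$, and $\ell_T$ tends to the length of $I$. By the maximality of the strip $h(\Delta)$, this length is $-\pi/\nu$. Hence, for $\mu=|\nu+\epsilon|<-\nu$, all large $T$ are $\mu$-admissible.

It remains to show that for every $\mu>0$ and every $\mu$-admissible $T$,
\begin{equation}\label{eq:channel}
|w-\sigma|\le16e^{-\mu(t-T)}.
\end{equation}
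We may assume that $L=\mu(t-T)>1$. Let $c$ be the midpoint of $V_T$ and put $g=\pi(h-c)/\ell_T$. The endpoints of $V_T$ are not in $\Omega$, so $g$ maps $\D$ into $D$. By \eqref{eq:admissible}, $\Re g(0)\ge0$, while on $\Gamma$ we have $\Re g\le-L$ and $|\Im g|<\pi/2$. By Lemma \ref{lem:slits}, $f=k\circ g$ satisfies $|f(0)|>1/2$, and $|f|\le e^{-L-3/8}$ on $\Gamma$. Corollary \ref{cor:halfplane} gives
$$|w-\sigma|\le\frac{64}{\pi}e^{-3/8}e^{-L}\le16e^{-L}.$$

For the lower bounds we apply Lemma \ref{lem:julia} to $\phi_t$, which sends $w$ to $z$. The Schwarz--Pick Lemma for $h^{-1}\colon h(\Delta)\to\D$ gives
$$d_\D(z,w)\le d:=d_{h(\Delta)}(h(z),h(z)-t).$$
In (a) and (b) we have $\kappa=1$, and $\sinh d=t/(2y)$ by \eqref{eq:sinh}. Thus $|z-\tau|\le(1+t/y)|w-\tau|$, as required. In (c) we have $\kappa=e^{-\nu t}$. The map $\zeta\mapsto e^{-\nu(\zeta-i\alpha)}$ takes $h(\Delta)$ onto $\H$, and it sends $h(z)$ and $h(z)-t$ to points $a$ and $e^{\nu t}a$ with $\arg a=-\nu y$. So \eqref{eq:sinh} gives
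$$1+2\sqrt\kappa\,\sinh d=1+\frac{e^{-\nu t}-1}{|\sin(\nu y)|}\le\frac{e^{-\nu t}}{|\sin(\nu y)|},$$
and the proof is complete.
\end{proof}

The lower bounds in (b) and (c) cannot be multiplied by an absolute constant larger than $1$, as groups show.

\begin{example}
Let $z\in(-1,1)$ and $\rho=(1+z)/(1-z)$. For the parabolic group with Koenigs function $h(\zeta)=i(1+\zeta)/(1-\zeta)$ we have $\tau=1$, $y=\rho$, and $|\tg_z(t)-1|=2/|i(\rho+1)-t|$. The ratio of this distance to the lower bound tends to $1+1/\rho$ as $t\to+\infty$. For the hyperbolic group with Koenigs function $\log h$ we have $\sigma=-1$, $\nu=-1$, $y=\pi/2$, and $|\tg_z(t)+1|=2\rho/(e^t+\rho)$. Here the ratio tends to $1+\rho$. Now let $z\to1$ in the first case and $z\to-1$ in the second.
\end{example}

\subsection{Non-regular Backward Orbits}

\begin{proof}[Proof of Theorem \ref{thm:non-regular}]
In the upper estimates above, the hypothesis $z\in\Delta$ served only to identify the landing point and to compute the length of $I$. If the orbit lies on the boundary of a petal $\Delta$, the landing point is unchanged. If $\Delta$ is hyperbolic, maximality again shows that $h(\Delta)$ is the interior of $\R+iI$. This proves (a).

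In (b), the interval $I$ is a single point. Otherwise the interior of $\R+iI$ would lie in the image of a petal, and the orbit would lie in that petal or on its boundary. So $\ell_T\to0$, and \eqref{eq:channel} applies for every $\mu>0$.
\end{proof}

\section{Forward Orbits in Non-elliptic Semigroups}

\begin{proof}[Proof of Theorem \ref{thm:forward}]
Take $\Gamma=\{\gamma_z(s):s\ge t\}$. For zero hyperbolic step, the proof of the upper bound in Theorem \ref{thm:backward}(a) applies as it stands. For positive hyperbolic step, repeat the proof of (b) with $x=t+\Re h(z)$ and $u=\frac2\pi|\arg(x-h)|$. If $(\phi_t)$ is hyperbolic, then $f=ie^{-\lambda h}$ maps $\D$ into $\C_0$, $|f(0)|=1$, and $|f|\le e^{-\lambda(\Re h(z)+t)}$ on $\Gamma$. Corollary \ref{cor:halfplane} gives the bound, with $32/\pi$ in place of $16$.
\end{proof}

In \cite{BCZ} this theorem is also stated for $z\in\partial\D$, with $\phi_t(z)$ and $h(z)$ understood as angular limits. Where $h(z)$ is finite, that version follows by passing to the radial limit in our inequalities. The remaining points of $\partial\D$ are boundary fixed points, where the statement is trivial.

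\end{document}
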